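\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Thin shadows in every family]{Shadows of infinite-dimensional partially hyperbolic sets are thin in every family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a compact partially hyperbolic set, with unstable dimension $n$, of a smooth map on a Banach space. The map need not be compact or injective. Fix $1\le j\le n$. We show that $\Omega$ contains no $j$-dimensional disc tangent to the unstable directions if and only if, in every smooth family, the parameters whose orbits end up near $\Omega$ and where the family has transversal rank at least $j$ form a set of Hausdorff codimension at least a fixed $\eta>0$. For $j=n$ a H\"older derivative is enough. For $j<n$ the smoothness must exceed a bunching exponent, and this threshold is sharp. The case $j=n$ removes the compactness assumption from a theorem of Smania and shows that the shadow of $\Omega$ is Aronszajn null. The case $j=1$ implies that, for a hyperbolic Cantor set of an analytic map, every analytic family meets the stable lamination in a set of codimension at least $\eta$, apart from open sets of parameters that lie in a single leaf.
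\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

An infinite-dimensional space has no Lebesgue measure, so a subset is usually shown to be small by testing it on finite-dimensional families. One may ask that a \emph{generic} family meets it in a null set of parameters, in the spirit of prevalence \cite{HSY}. Or one may ask this of \emph{every} family that satisfies an explicit nondegeneracy condition. Only the second kind of statement says something about a family given in advance.

Renormalization theory illustrates the difference. For quasiquadratic unimodal maps, Avila, Lyubich and de Melo \cite{ALM} proved that the infinitely renormalizable parameters have measure zero in every nontrivial real-analytic family. For bounded combinatorics, de Faria, de Melo and Pinto \cite{FMP} obtained Hausdorff dimension less than one in generic one-parameter families. Both proofs use that the stable lamination of the renormalization operator has codimension one. For multimodal maps the codimension is higher, and Smania's theorem \cite{Sm2} gives measure zero in generic families.

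The study of the size of stable sets goes back to Bowen \cite{Bo1}, who showed that a basic set of a $C^2$ diffeomorphism attracts a set of positive volume only if it is an attractor. Alves and Pinheiro \cite{AP} found unstable discs inside partially hyperbolic sets of positive volume. Smania \cite{Sm1} carried this theory to Banach spaces. He considers a $C^2$ map that factors through a compact inclusion and whose derivatives have dense image, together with a partially hyperbolic set $\Omega$ that is mapped onto itself. He proves that if the shadow of $\Omega$ has empty interior in every transversal, then it is shy and meets a generic family in a null set. All these arguments work with discs whose dimension is the full unstable dimension $n$. They say nothing about a given family with fewer than $n$ parameters, or about one that fails to be transversal.

We give a necessary and sufficient condition for each transversal rank $j$ between $1$ and $n$. It applies to every family, replaces measure zero by a uniform drop in dimension, and holds in an optimal range of smoothness. Compactness of the map and surjectivity on $\Omega$ are not needed. For hyperbolic Cantor sets of analytic maps the assumption on the image of the derivative also disappears.

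There are three difficulties. The first is to extract limits of discs without a compact map. We only take limits of discs that approach $\Omega$, so the compactness of $\Omega$ is enough.

The second is that for $j<n$ the iterates of a $j$-dimensional disc fold at arbitrarily small scales, because the dynamics inside the unstable bundle is neither conformal nor dominated. Following Yomdin \cite{Y}, we approximate by polynomials. Burguet \cite{Bu} used such approximations to control distortion along curves on surfaces, with a sharp threshold of the form $R(f)/r$, where $R(f)$ is the growth rate of the derivative. The closest work in higher dimension is by Ben Ovadia and Burguet \cite{BB}; see also \cite{DL} for non-invertible maps. For $C^r$ diffeomorphisms of closed manifolds they construct invariant measures that are absolutely continuous along $j$-discs, when a suitable $j$-th exponent exceeds $3j^2R(f)/(r-1)$ on a set of positive volume. The principle that expansion on a set of positive measure produces discs of definite size is theirs in that setting. Our conclusions are of a different kind, and we construct no invariant measure. Our reparametrization (Proposition \ref{reparam}) uses only the Remez inequality, applied to the minors of the derivative. It does not depend on the ambient dimension and gives the coefficient $1/r$ for every $j$. We iterate it as in the growth lemmas for standard pairs \cite{CD}. The use of sublevel estimates for exterior powers recalls \cite{KM}.

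Finally, an analytic family can be tangent to the stable lamination to any order. We treat all orders at once by applying the main theorem to the action of the map on a Banach space of jets.

\section{Statement of the main results.}

Let $X$ be a real Banach space; complex spaces are regarded as real ones. For $r>1$ write $r=s+\alpha$, with $s\geq1$ an integer and $0<\alpha\le1$. A map is $\cC^r$ if it is $s$ times Fr\'echet differentiable and its $s$-th derivative is locally $\alpha$-H\"older. Thus $\cC^2$ means $C^{1+Lip}$. A \textbf{family} with $d$ parameters is a map from an open subset of $\R^d$ to $X$. A \textbf{$j$-disc} is an embedding of $[0,1]^j$ in $X$. For a linear map $A$ put $m(A)=\inf_{|v|=1}|Av|$.

Throughout, $f\colon V\to X$ is a $\cC^r$ map on an open set $V\subset X$, and $\Omega\subset V$ is a compact set with $f(\Omega)\subset\Omega$. With the convention that the iterates involved must be defined, put
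\begin{gather*}
W_\delta=\{x\colon \dist(f^kx,\Omega)\le\delta\text{ for every }k\ge0\},\qquad W^*_\delta=\bigcup_{i\ge0}f^{-i}W_\delta,\\
W^s(\Omega)=\{x\colon \dist(f^kx,\Omega)\to0\}.
\end{gather*}
The set $W_\delta$ contains the $\delta$-shadow defined in \cite{Sm1}, and $W^*_\delta$ contains $W^s(\Omega)$.

We call $\Omega$ \textbf{partially hyperbolic} if there are splittings $X=E^u_z\oplus E^h_z$, $z\in\Omega$, with norm-continuous projections $\pi^u_z,\pi^h_z$, such that $Df(z)$ maps $E^u_z$ isomorphically onto $E^u_{fz}$ and $E^h_z$ into $E^h_{fz}$, and for some $p$
\begin{equation}\label{ph}
m(Df^p(z)|E^u_z)\ge2\max\{1,\|Df^p(z)|E^h_z\|\}\quad\text{for every }z\in\Omega.
\end{equation}
It is \textbf{hyperbolic} if also $\|Df^p(z)|E^h_z\|\le1/2$. We assume that $n=\dim E^u_z\geq 1$ is constant, and we allow $n=\infty$. A disc $\phi$ with image in $\Omega$ is \textbf{unstable} if $\im D\phi(u)\subset E^u_{\phi(u)}$ for every $u$. The \textbf{bunching exponent} $r_\Omega\in[1,\infty)$ is the infimum of the numbers $r'>1$ such that, for some $p$,
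\[
m(Df^p(z)|E^u_z)^{r'}>\max\{1,\|Df^p(z)\|\}\quad\text{for every }z\in\Omega.
\]

For small $\delta$ the horizontal directions extend to $W^*_\delta$. Let $z_k$ be a point of $\Omega$ closest to $f^kx$, and set
\[
E^h_x=\{v\colon |\pi^u_{z_k}Df^k(x)v|\le|\pi^h_{z_k}Df^k(x)v|\text{ for all large }k\}.
\]
By Lemma \ref{cones} this is a closed subspace, of codimension $n$ if $x\in W_\delta$. Clearly $E^h_x=Df^i(x)^{-1}E^h_{f^ix}$. The \textbf{transversal rank} of a family $\gamma$ at a parameter $t$ with $\gamma(t)\in W^*_\delta$ is the dimension of the image of $D\gamma(t)$ in $X/E^h_{\gamma(t)}$.

\begin{thm}\label{main}
Let $\Omega$ be a partially hyperbolic set of a $\cC^r$ map, $r>1$, and let $j\le n$ be a positive integer. If $j<n$, assume that $r>r_\Omega$. The following are equivalent.
\begin{itemize}
\item[A.] $\Omega$ contains no unstable $j$-disc of class $\cC^r$.
\item[B.] There are $\delta>0$ and $\eta\in(0,1]$ such that, for every $d\geq1$ and every $\cC^r$ family $\gamma$ with $d$ parameters,
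\[
\dim_H\{t\colon\gamma(t)\in W^*_\delta\text{ and $\gamma$ has transversal rank at least $j$ at $t$}\}\le d-\eta.
\]
\end{itemize}
\end{thm}

The case $j=n$ gives the following strengthening of the main theorems of \cite{Sm1}. The notions of null set are recalled in Section \ref{null}.

\begin{thm}\label{shy}
Let $\Omega$ be a partially hyperbolic set of a $\cC^r$ map, $r>1$, with $n<\infty$ and no unstable $n$-disc of class $\cC^r$. Let $\delta,\eta$ be as in Theorem \ref{main}. Let $\Theta\subset W^*_\delta$ be a countable union of closed sets such that $E^h_x$ has codimension $n$ for every $x\in\Theta$.
\begin{itemize}
\item[A.] If $X$ is separable, then $\Theta$ is Aronszajn null.
\item[B.] For every $d\geq1$ and $k\in\mathbb N\cup\{\infty,\omega_\R\}$, a residual set of $C^k$ maps $\gamma\colon[-1,1]^d\to X$ satisfies $\dim_H\gamma^{-1}(\Theta)\le d-\eta$. If $X$ is complex, a residual set of $\gamma\in C^\omega(\overline{\mathbb D}{}^d,X)$ satisfies $\dim_H\gamma^{-1}(\Theta)\le2d-\eta$. In particular $\Theta$ is $\Gamma^k$-null for all these $k$.
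\end{itemize}
\end{thm}

\begin{rem}
One can always take $\Theta=W_\delta$. One can take $\Theta=W^*_\delta$ if $Df^i(x)$ has dense image whenever $f^ix\in W_\delta$. Some such condition is needed, since $f$ could map an open set to a point of $\Omega$.

A small piece of an unstable $n$-disc of class $\cC^2$ violates the real transversal empty interior condition of \cite{Sm1}. If $f$ is holomorphic, such a disc has complex tangent spaces, so it is a complex manifold and violates the complex condition too. Hence Theorems 1 and 2 of \cite{Sm1} follow from Theorem \ref{shy} with $r=2$. By Theorem \ref{main}, the complex condition also implies the real one, for small $\delta$ and manifolds transversal to $E^h$. This implication was left open in \cite{Sm1}.
\end{rem}

The \textbf{stable leaf} of $x$ is the set $\{y\colon|f^ky-f^kx|\to0\}$. The next result assumes no genericity, no transversality and nothing about the image of $Df$.

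\begin{thm}\label{analytic}
Let $\Omega$ be a hyperbolic set of a real-analytic map. Suppose that, for some $r>r_\Omega$, it contains no unstable $1$-disc of class $\cC^r$; this holds if $\Omega$ is totally disconnected. Then there is $\eta>0$ with the following property. For every $d\geq1$ and every real-analytic family $\gamma$ with $d$ parameters, $\gamma^{-1}(W^s(\Omega))$ is the union of
\begin{itemize}
\item[i.] a set of Hausdorff dimension at most $d-\eta$, and
\item[ii.] an open set, possibly empty, each of whose components is mapped by $\gamma$ into a single stable leaf.
\end{itemize}
\end{thm}

\begin{rem}
By \cite{Sm2}, the limit set of the renormalization operator for multimodal maps with bounded combinatorics is a hyperbolic Cantor set of an analytic operator. So Theorem \ref{analytic} applies to every real-analytic family in the space on which that operator acts. The theorem fails for $C^\infty$ families: take $f(x)=2x$, $\Omega=\{0\}$, and a function $\gamma$ whose zero set is a Cantor set of positive measure.
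\end{rem}

Our method also gives information when there is no splitting and no uniform expansion.

\begin{thm}\label{nonuniform}
Let $\Omega$ be any compact forward invariant set of a $\cC^r$ map, $r>1$, that contains no $j$-disc of class $\cC^r$. Let $\gamma\colon[0,1]^j\to X$ be a $\cC^r$ immersion, and put $x_i=f^i\gamma(t)$ and $T_i=\im D(f^i\gamma)(t)$. Then for almost every $t$ with $\gamma(t)\in W^s(\Omega)$,
\begin{equation}\label{lyap}
\limsup_{k\to\infty}\frac1k\sum_{i<k}\Big(\log m(Df(x_i)|T_i)-\frac1r\log^+\|Df(x_i)\|\Big)\le0.
\end{equation}
\end{thm}

Here the sum is $-\infty$ as soon as some $Df(x_i)|T_i$ is not injective.

Bowen's horseshoe of positive measure \cite{Bo2} shows that $C^1$ smoothness is not enough in Theorem \ref{main} when $j=n$. For $j<n$ the inequality $r>r_\Omega$ cannot be relaxed even to $r\geq r_\Omega$.

\begin{thm}\label{sharp}
Let $r>1$ and $1\le j<n<\infty$. There is a real-analytic map on an open subset of a Euclidean space with a partially hyperbolic set $\Omega$ such that $\dim E^u=n$, $r_\Omega=r$, and $\Omega$ contains no $j$-disc, and yet some $\cC^r$ family with $j$ parameters lies in $W^s(\Omega)$, with transversal rank $j$, on a set of parameters of positive measure.
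\end{thm}

The constant $\eta$ in our results comes in part from a compactness argument. We do not determine its optimal value.

\section{Null sets and polynomials.}\label{null}

A Borel subset of a separable space $X$ is \textbf{Aronszajn null} if, for every sequence $(e_i)$ with dense span, it is a union of Borel sets $A_i$ such that $A_i$ is null on every line parallel to $e_i$. Equivalently, it is null for every nondegenerate Gaussian measure \cite{Cs}. Such sets are shy. We use the spaces of families of \cite{Sm1}. The space $C^\omega(\overline{\mathbb D}{}^d,X)$ consists of the holomorphic maps on the polydisc that are continuous on its closure, with the sup norm, and $k=\omega_\R$ refers to its real analogue. A set is \textbf{$\Gamma^k$-null} if a residual set of $C^k$ families with countably many parameters meets it in a set of product measure zero. We need three facts.
\begin{itemize}
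\item[(F1)] A Borel set that is null on every translate of the span of $e_1,\dots,e_N$ is a union of Borel sets $A_1,\dots,A_N$, with $A_i$ null on every line parallel to $e_i$ \cite[Proposition 6.29]{BL}.
\item[(F2)] A countable union of closed sets is $\Gamma^k$-null if, for every $d$, a dense set of $C^k$ families with $d$ parameters meets it in a null set \cite[Proposition 3.3]{Sm1}.
\item[(F3)] If $Z\subset\R^d\times\R^N$ and $\dim_HZ\le b+N$ with $b\geq0$, then $\{t\colon(t,y)\in Z\}$ has dimension at most $b$ for almost every $y$ \cite[Theorem 7.7]{Ma}.
\end{itemize}

From now on $j$ is fixed, $\R^j$ has the maximum norm, $I=[0,1]^j$, and $\vol$ is Lebesgue measure. Let $w$ be a polynomial of degree at most $q$ on a cube $Q\subset\R^j$, with values in a Banach space. The Remez inequality of Brudnyi and Ganzburg \cite{BG} gives
\begin{equation}\label{remez}
\vol\{u\in Q\colon|w(u)|<\tau\max\nolimits_Q|w|\}\le4j\,\tau^{1/q}\vol Q.
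\end{equation}
Moreover, for $Q=I$, all derivatives of $w$ are bounded by $C(j,q)\max_I|w|$. Both statements reduce to the scalar case by composing with norming functionals.

Let $\mathcal L$ be the set of linear maps $\ell\colon X\to\R^j$ of norm at most one. For a linear map $A\colon\R^j\to X$, let $\wedge^iA$ be the collection of all $i\times i$ minors of all matrices $\ell A$, $\ell\in\mathcal L$, viewed as an element of an $\ell^\infty$ space. Put $\wedge^0A=1$.

\begin{lem}\label{minors}
With constants depending only on $j$, and for every $\ell\in\mathcal L$,
\begin{gather*}
|{\wedge^jA}|\asymp m(A)\,|{\wedge^{j-1}A}|,\\
\|\adj(\ell A)\|\le C|{\wedge^{j-1}A}|,\qquad\|A\adj(\ell A)\|\le C|{\wedge^jA}|.
\end{gather*}
\end{lem}

\begin{proof}
By the Hahn--Banach theorem we may replace $X$ by $\im A$, whose norm is Euclidean up to a factor depending only on $j$. Then $|{\wedge^iA}|$ is comparable to the product of the $i$ largest singular values, and the first estimate follows. The second is immediate. For the third, let $\ell'$ be a functional of norm one. By Cramer's rule, each entry of $\ell'A\adj(\ell A)$ equals $\det(\tilde\ell A)$, where $\tilde\ell\in\mathcal L$ is $\ell$ with one component replaced by $\ell'$.
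\end{proof}

\section{Cones, charts and standard discs.}

Put $\pi_z=\pi^h_z$ when $\Omega$ is partially hyperbolic, and $\pi_z=0$ in the setting of Theorem \ref{nonuniform}. Let $\cU_\tau$ be the set of pairs $(x,T)$, with $T\subset X$ a $j$-dimensional subspace, such that for some $z\in\Omega$
\[
|x-z|\le\tau\quad\text{and}\quad|\pi_zv|\le\tau|v|\ \text{ for every }v\in T.
\]
If $\phi\colon I\to X$ has injective derivative at $u$, put $\bT\phi(u)=(\phi(u),\im D\phi(u))$.

Since $\Omega$ is compact, each iterate of $f$ has uniform $\cC^r$ bounds on the balls of some fixed radius centred in $\Omega$. We use this without further comment. The next lemma is the usual cone criterion.

\begin{lem}\label{cones}
Let $\Omega$ be partially hyperbolic. There is an iterate $g=f^p$ such that, given $\tau>0$, the following holds for every small $\delta$ and every $x\in W_\delta$.
\begin{itemize}
\item[A.] $E^h_x$ is a closed complement of $E^u_{z_0}$ and does not depend on the choice of the points $z_k$.
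\item[B.] Let $T_0$ be $j$-dimensional with $T_0\cap E^h_x=\{0\}$. There are $k_0$ and a neighbourhood of $(x,T_0)$ whose elements $(y,T)$ have the following property. If $k\ge k_0$ and $y,\dots,f^ky$ are within $2\delta$ of $\Omega$, then $Df^k(y)$ is injective on $T$ and $(f^ky,Df^k(y)T)\in\cU_\tau$. If $y\in W_\delta$, then $T\cap E^h_y=\{0\}$.
\item[C.] If $\Omega$ is hyperbolic, then $X=Dg^k(x)E^u_{z_0}\oplus E^h_{g^kx}$, with uniformly bounded projections. Along the orbit of $x$, the first summand is expanded and the second is contracted at a uniform exponential rate.
\end{itemize}
\end{lem}

\begin{proof}
Choose $p$ so that \eqref{ph} holds with $8$ in place of $2$ and, in the hyperbolic case, $\|Dg|E^h\|\le1/4$. Consider a $g$-orbit $y_k$ and points $\zeta_k\in\Omega$ with $|y_k-\zeta_k|\le2\delta$. Then $|\zeta_{k+1}-g(\zeta_k)|=o(1)$ uniformly as $\delta\to0$. In the splittings $E^u\oplus E^h$ at $\zeta_k$ and $\zeta_{k+1}$,
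\[
Dg(y_k)=\begin{pmatrix}A_k&B_k\\C_k&D_k\end{pmatrix},\qquad m(A_k)\ge7\max\{1,\|D_k\|\},\qquad\|B_k\|+\|C_k\|=o(1),
\]
and $A_k$ is invertible. Call $\{|v^h|\le b|v^u|\}$ the cone of aperture $b$. Fix a small $\tau'>0$. For small $\delta$ and $\tau'\le b\le1$, the map $Dg(y_k)$ sends the cone of aperture $b$ into that of aperture $b/2$, and multiplies $|v^u|$ there by at least $m(A_k)/2$. If $\tau'$ and then $\delta$ are small, the maps $Df^i$, $i<p$, send the cone of aperture $\tau'$ injectively into that of aperture $\tau''=\min\{\tau,1\}/2$. Hence, for any admissible choice of base points:
\begin{itemize}
\item[$(*)$] After a bounded time, the $f$-iterates of a nonzero vector in a cone of aperture $1$ are nonzero and lie in cones of aperture $\tau''$, as long as the orbit stays within $2\delta$ of $\Omega$.
\end{itemize}

Now take $y_k=g^kx$ and $\zeta_k=z_{pk}$. The recursion
\[
S_k=(A_k-S_{k+1}C_k)^{-1}(S_{k+1}D_k-B_k)
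\]
defines a contraction on the sequences of operators $S_k\colon E^h_{\zeta_k}\to E^u_{\zeta_k}$ of norm at most $1/2$. Let $F_k$ be the graphs of its fixed point. Then $Dg(y_k)F_k\subset F_{k+1}$, and on $F_k$ the quantity $|v^h|$ is multiplied by at most $\|D_k\|+o(1)\le m(A_k)/4$. By $(*)$, no $f$-iterate of a vector in $F_0$ is a nonzero vector in a cone of aperture $1$.

If $v\notin F_0$, write $v=v_1+v_2$ with $0\ne v_1\in E^u_{z_0}$ and $v_2\in F_0$. Then $|Dg^kv_2|/|Dg^kv_1|=O(2^{-k})$, so $v$ enters a cone of aperture $1/2$. Thus $F_0=E^h_x$, which proves A.

The entry time is uniform on the unit sphere of $T_0$. At that time nearby pairs $(y,T)$ are mapped injectively into the cone of aperture $1$, so B follows from $(*)$. For C, note that $Dg^k(x)E^u_{z_0}$ is a graph over $E^u_{\zeta_k}$ of slope at most $\tau'$, and that $\|D_k\|+o(1)\le1/2$.
\end{proof}

For a map $A$ from $I$ to a Banach space, let $[A]_\alpha$ be its H\"older seminorm and put
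\[
\|A\|_*=\max\{\sup|A|,\dots,\sup|D^{s-1}A|,[D^{s-1}A]_\alpha\}.
\]
We have $[A]_\alpha\le\|A\|_*$ and $\|AB\|_*\le C\|A\|_*\|B\|_*$. Bounds on $\|A\|_*$ and $\sup\|A^{-1}\|$ give a bound on $\|A^{-1}\|_*$. For a cube $Q$, let $h_Q\colon I\to Q$ be the homothety onto $Q$.

A \textbf{chart} is a $\cC^r$ embedding $\psi\colon I\to I$ with
\[
\Lip(\psi)^\alpha+[\log|\det D\psi|]_\alpha\le1.
\]
The maps $h_Q$, $Q\subset I$, are charts. By the chain rule, a composition of charts is a chart. For every chart $\psi$ and Borel set $E\subset I$,
\begin{equation}\label{distortion}
e^{-1}\vol E\le\frac{\vol\psi(E)}{\vol\psi(I)}\le e\vol E.
\end{equation}
A \textbf{tiling} of $E\subset I$ is a countable collection of charts whose images cover almost every point of $E$ and intersect pairwise in null sets.

Let $K\ge3j$ be a constant, to be fixed in Proposition \ref{reparam}. A $\cC^r$ map $\phi\colon I\to X$ is a \textbf{standard disc of size $\rho>0$} if
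\[
m(D\phi(u))\ge\rho\ \text{ for every }u,\qquad\|D\phi\|_*\le K\rho.
\]
It need not be injective. If $Q\subset I$ has side $b$, then $\phi\circ h_Q$ is standard of size $b\rho$.

\section{Action of $f$ on standard discs.}

We first cut a map that is locally a well-controlled graph into standard discs.

\begin{lem}\label{cut}
Let $G\colon I\to X$ and $H\colon I\to\R^j$ be $\cC^r$ maps, with $DH$ invertible everywhere. Put $M=(DH)^{-1}$ and $N=DG\cdot M$. Suppose that $|v|\le|N(u)v|\le K|v|$ for all $u,v$, and that
\[
\|M\|_*,\ \|N\|_*,\ [\log|\det M|]_\alpha\le B.
\]
Then there is a tiling $\{\psi_i\}$ of $I$ such that $G\psi_i$ is standard of size $\rho_i\le1$ and
\[
\sum_i\vol\psi_i(I)\,\rho_i^{-1/2}\le C(B,j,r).
\]
\end{lem}

\begin{proof}
Let $c>0$ be small in terms of $B,j,r$. A \emph{branch} is a continuous map $\sigma\colon J\to\operatorname{int}I$ with $H\sigma=\id$, where $J\subset\R^j$ is a closed dyadic cube of side $\rho\le c$. Since $D\sigma=M\circ\sigma$, induction on the order of differentiation bounds the derivatives of $M\circ\sigma$ and $N\circ\sigma$ up to order $s-1$, and their H\"older seminorms, by some $B'=B'(B,j,r)$.

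Put $\psi=\sigma h_J$. Then $D\psi=\rho\,M\circ\psi$ and $D(G\psi)=\rho\,N\circ\psi$. The first identity shows that $\psi$ is a chart if $(1+B)(Bc)^\alpha\le1$. All terms of $\|N\circ\psi\|_*$ other than $\sup\|N\circ\psi\|$ are at most $B'c^\alpha\le1$. So $G\psi$ is standard of size $\rho$.

If $\sigma(\operatorname{int}J)$ meets $\sigma'(\operatorname{int}J')$, then $J$ and $J'$ are nested, and one branch extends the other by uniqueness of lifts. Hence the images of the maximal branches overlap in null sets.

Let $\Delta(u)=\dist(u,\partial I)$. A segment starting at $H(u)$ of length less than $\Delta(u)/B$ lifts to a path starting at $u$ that cannot reach $\partial I$. So $H$ has a continuous inverse branch on the open ball of radius $\Delta(u)/B$ about $H(u)$, sending $H(u)$ to $u$. Therefore every interior point $u$ lies in the image of a maximal branch of side at least $c'\Delta(u)$, with $c'=c'(B,j,r)>0$. Since $\Delta^{-1/2}$ is integrable, the lemma follows.
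\end{proof}

The next proposition is the main estimate. Its constants do not depend on $X$.

\begin{prop}\label{reparam}
Let $a>r/(r-1)$. There are $K\ge3j$, $\beta\in(0,1/2]$ and $C_0$, depending only on $j,r,a$, with the following property. Let $F\colon I\to X$ be a $\cC^r$ map with $\|DF\|_*\le1$, and put $\mu=m(DF)$. Then there is a tiling $\{\psi_i\}$ of $\{\mu>0\}$ such that $F\psi_i$ is standard of size $\rho_i$ and
\[
\sum_i\vol\psi_i(I)\Big(\frac{\sup_{\psi_i(I)}\mu^a}{\rho_i}\Big)^\beta\le C_0.
\]
\end{prop}

\begin{proof}
Call a dyadic cube $Q\subset I$ of side $b$ \emph{regular} if $\nu=\max_Q\mu>0$ and, for some $\ell\in\mathcal L$, the maps
\[
G=\frac{F\circ h_Q}{b\nu},\qquad H=\ell\circ G
\]
satisfy the hypotheses of Lemma \ref{cut} with $B=K$. The inequality $|Nv|\ge|v|$ is automatic, because $\ell N=\id$. On a regular cube $m(DG)\ge m(DH)\ge1/K$, so $\nu\le K\mu$ there.

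Put $q=\max\{1,j(s-1)\}$ and $E_k=\{2^{-k-1}<\mu\le2^{-k}\}$ for $k\geq0$.

\medskip
\noindent\textbf{Claim.} \emph{There are $K,C,c>0$, depending only on $j$ and $r$, such that for every $k\geq0$ and $\tau\in(0,1]$, each point of $E_k$ outside a set of measure $C\tau^{1/q}$ lies in a regular cube of side at least $c\tau2^{-k/(r-1)}$.}
\medskip

Let $c_1\le1/4$ be chosen below, and let $b_k$ be the largest power of $1/2$ with $b_k^{r-1}\le c_12^{-k}$. On each dyadic cube $Q^*$ of side $b_k$ write $DF=P+R$, where $P$ is the Taylor polynomial of $DF$ of degree $s-1$ at the centre. Taylor's formula gives
\begin{equation}\label{taylor}
\|R\circ h_{Q^*}\|_*\le b_k^{r-1}\le c_12^{-k}.
\end{equation}
For $i=j-1$ and $i=j$, the polynomial $w_i=\wedge^iP$ has degree at most $q$. Discard the points of $Q^*$ where $|w_i|<\tau\max_{Q^*}|w_i|$ for one of these two values of $i$. By \eqref{remez}, the total measure discarded in $I$ is at most $C\tau^{1/q}$.

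Let $u\in E_k\cap Q^*$ be a remaining point. By the bound on derivatives of polynomials, $u$ lies in a dyadic cube $Q\subset Q^*$ of side $b\asymp\tau b_k$ on which
\begin{equation}\label{constant}
|w_i-w_i(u)|\le\tfrac14|w_i(u)|,\qquad i=j-1,j.
\end{equation}
We show that $Q$ is regular. The constants below depend only on $j$ and $r$, and not on $c_1$.

By \eqref{taylor}, $m(P(u))\asymp2^{-k}$. By \eqref{constant} and Lemma \ref{minors}, $m(P)\asymp2^{-k}$ on all of $Q$. Hence
\[
\nu\asymp2^{-k}\asymp|w_j(u)|/|w_{j-1}(u)|.
\]
Choose $\ell\in\mathcal L$ such that $\Delta=\det(\ell P)$ satisfies $|\Delta(u)|\ge|w_j(u)|/2$. By \eqref{constant}, the polynomial $\Delta/\Delta(u)$ takes values in $[1/2,3/2]$ on $Q$. Consider
\[
M_0=\frac{\nu\adj(\ell P)}{\Delta}\circ h_Q,\qquad N_0=\frac{P\adj(\ell P)}{\Delta}\circ h_Q.
\]
After division by $\Delta(u)$, the two numerators are polynomials of bounded degree that are bounded on $Q$ by a constant, by Lemma \ref{minors} and \eqref{constant}. Also $M_0=\nu(\ell P)^{-1}\circ h_Q$. Therefore
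\[
\|M_0\|_*,\ \|N_0\|_*,\ [\log|\det M_0|]_\alpha\le C.
\]
Put $S=\nu^{-1}(R\circ h_Q)M_0$. Then $\|S\|_*\le Cc_1$ by \eqref{taylor}. Since $DG=\nu^{-1}(P+R)\circ h_Q$, we have $DG\cdot M_0=N_0+S$ and $DH\cdot M_0=\id+\ell S$. So for small $c_1$ the matrix $DH$ is invertible, and
\[
M=M_0(\id+\ell S)^{-1},\qquad N=(N_0+S)(\id+\ell S)^{-1}.
\]
These satisfy the bounds of Lemma \ref{cut} with a constant depending only on $j$ and $r$. Taking $K$ larger than this constant proves the claim.

\medskip
For almost every $u$ with $\mu(u)>0$, the claim provides a largest regular cube containing $u$. Let $b(u)$ be its side. With $\beta=1/(2q)$, the claim gives
\[
\int_{E_k}b(u)^{-\beta}\,du\le C\,2^{k\beta/(r-1)}.
\]
Apply Lemma \ref{cut} to each maximal regular cube $Q$, and compose the resulting charts with $h_Q$. A piece of size $\rho$ for $G$ has size $b_Q\nu_Q\rho$ for $F$. So the sum in the statement is at most
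\[
C\sum_Q\vol Q\,\Big(\frac{\nu_Q^{a-1}}{b_Q}\Big)^\beta\le C\int_{\{\mu>0\}}\Big(\frac{\mu^{a-1}}{b}\Big)^\beta du\le C\sum_{k\ge0}2^{-k\beta(a-1-\frac1{r-1})}.
\]
The last series converges because $a>r/(r-1)$.
\end{proof}

Fix $a>r/(r-1)$ and the corresponding $K$ and $\beta$. Let $g=f^p$, and let $\Phi$ be a continuous function of pairs $(x,T)$, for $x$ near $\Omega$, with values in $[-\infty,\infty)$. We say that \textbf{$g$ gains $\Phi$ with constant $C_1$} if the following holds for all small $\epsilon>0$. For every standard disc $\phi$ of size $\rho\le\epsilon$, there is a tiling $\{\psi_i\}$ of
\[
\{u\colon\bT\phi(u)\in\cU_\epsilon,\ \Phi(\bT\phi(u))>-\infty\}
\]
such that $g\phi\psi_i$ is standard of size $\rho_i$ and
\begin{equation}\label{gain}
\sum_i\vol\psi_i(I)\Big(\frac{\rho}{\rho_i}\sup_{\psi_i(I)}e^{\Phi\circ\bT\phi}\Big)^\beta\le C_1.
\end{equation}

\begin{prop}\label{onestep}
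There is a constant $C_1$ such that the following holds.
\begin{itemize}
\item[A.] For every $p$, the map $f^p$ gains, with constant $C_1$, the function
\[
\Phi_p(x,T)=a\log m(Df^p(x)|T)-(a-1)\log^+\|Df^p(x)\|.
\]
\item[B.] Suppose that $\Omega$ is partially hyperbolic and $j=n$. For every $\kappa>0$, some iterate of $f$ gains the constant function $\kappa$ with constant $C_1$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\bT\phi(u_0)\in\cU_\epsilon$ for some $u_0$. Let $z\in\Omega$ be as in the definition of $\cU_\epsilon$. Then
\[
D(g\phi)=(Dg(z)+E)D\phi,\qquad E=Dg\circ\phi-Dg(z),
\]
and $\|E\|_*\le C(p)\epsilon^\alpha$ by the chain rule. Since $\epsilon$ is chosen after $p$, we may take $\|E\|_*$ as small as we like. The constants below do not depend on $p$.

\medskip
\noindent\emph{Proof of A.} Put $\Lambda=\max\{1,\|Dg(z)\|\}$. Then $\|D(g\phi)\|_*\le C\Lambda\rho$, and $\Lambda\le2\max\{1,\|Dg(\phi(u))\|\}$ for every $u$. Apply Proposition \ref{reparam} to $F=g\phi/(C\Lambda\rho)$, and let $\hat\rho_i$ be the sizes it gives. Then $g\phi\psi_i$ has size $\rho_i=C\Lambda\rho\hat\rho_i$, and $m(Dg(\phi(u))|\im D\phi(u))\le C\Lambda\mu(u)$. Hence
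\[
\frac{\rho}{\rho_i}\,e^{\Phi_p(\bT\phi(u))}\le(2C)^{a-1}\frac{\mu(u)^a}{\hat\rho_i},
\]
and \eqref{gain} follows.

\medskip
\noindent\emph{Proof of B.} First cut $I$ into dyadic cubes of a small side $b_0$, depending only on $K$, $\alpha$ and $\sup_\Omega\|\pi^h\|$. Keep the cubes that contain a point $u_0$ as above, and treat each of them separately. This changes \eqref{gain} by at most the factor $b_0^{-\beta}$. Since $[D\phi]_\alpha\le K\rho$, it allows us to assume that $m(\pi^u_zD\phi)\ge\rho/2$ on $I$.

Let $z'=g(z)$, let $A^u$ and $A^h$ be the restrictions of $Dg(z)$ to $E^u_z$ and $E^h_z$, and put $\theta=m(A^u)$. Then $\pi^u_{z'}D(g\phi)=\rho A^uU$, where
\[
U=\rho^{-1}\big(\pi^u_zD\phi+(A^u)^{-1}\pi^u_{z'}E\,D\phi\big)\colon\R^n\to E^u_z
\]
is invertible and $\|U\|_*,\|U^{-1}\|_*\le C$. Using an Auerbach basis, choose an isomorphism $\iota\colon\R^n\to E^u_{z'}$ with $2|v|\le|\iota v|\le2n|v|$. Put $G=g\phi/(\rho\theta)$ and $H=\iota^{-1}\pi^u_{z'}G$. In the notation of Lemma \ref{cut},
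\begin{gather*}
M=U^{-1}\,\theta(A^u)^{-1}\iota,\\
N=\iota+\rho^{-1}(A^h\pi^h_z+\pi^h_{z'}E)D\phi\;U^{-1}(A^u)^{-1}\iota.
\end{gather*}
Thus $\|M\|_*\le C$. Also $[\log|\det M|]_\alpha\le C$, since $M$ is $U^{-1}$ times a constant map. Moreover $\|N-\iota\|_*\le C(\|A^h\|+1)/\theta$. By \eqref{ph} we can choose $p$ so that, for every $z$, this last bound is at most $1$ and $\theta\ge e^\kappa$. Then $|v|\le|Nv|\le3n|v|\le K|v|$, so Lemma \ref{cut} applies. A piece of size $\hat\rho_i$ for $G$ has size $\rho\theta\hat\rho_i$ for $g\phi$, and \eqref{gain} follows.
\end{proof}

\section{Upper bound for the measure of parameters that stay near $\Omega$.}

In this section we assume:
\begin{itemize}
\item[(N)] $\Omega$ contains no $j$-disc $\phi$ of class $\cC^r$ with $\pi_{\phi(u)}D\phi(u)=0$ for every $u$.
\end{itemize}

\begin{lem}\label{hole}
For every $\epsilon>0$ there are $l\geq1$ and $\tau\in(0,\epsilon]$ with the following property. For every standard disc $\phi$ of size in $[\epsilon/2,\epsilon]$, there is a dyadic cube $Q\subset I$ of side $2^{-l}$ such that $\bT\phi(Q)$ is disjoint from $\cU_\tau$.
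\end{lem}

\begin{proof}
Otherwise, for every large $l$ there is a standard disc $\phi_l$, of size in $[\epsilon/2,\epsilon]$, such that each dyadic cube of side $2^{-l}$ contains a point $u$ with $\bT\phi_l(u)\in\cU_{1/l}$. The maps $\phi_l$ are uniformly Lipschitz, so $\sup_u\dist(\phi_l(u),\Omega)\to0$. Since $\Omega$ is compact, the Arzel\`a--Ascoli theorem gives a subsequence that converges uniformly to a map $\phi\colon I\to\Omega$.

The sequence is bounded in $\cC^r$, so by interpolation the convergence holds in $C^s$. Hence $\phi$ is $\cC^r$ and $m(D\phi)\ge\epsilon/2$. By the continuity of $z\mapsto\pi_z$, we have $\pi_{\phi(u)}D\phi(u)=0$ for every $u$. The restriction of $\phi$ to a small cube contradicts (N).
\end{proof}

\begin{prop}\label{escape}
Suppose that $g=f^p$ gains $\Phi$ with constant $C_1$, and let $\kappa>0$ satisfy $e^{\beta\kappa/2}>eC_1$. There are $\tau,\eta_0>0$ such that, for every $\cC^r$ immersion $\gamma\colon I\to X$, the set
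\[
Z_k=\Big\{u\colon\bT(g^i\gamma)(u)\in\cU_\tau\text{ for }0\le i<k,\ \ \sum_{i<k}\Phi(\bT(g^i\gamma)(u))\ge\kappa k\Big\}
\]
satisfies $\vol Z_k\le C_\gamma e^{-\eta_0k}$. The constant $C_\gamma$ depends on $\gamma$ only through an upper bound for $\|D\gamma\|_*$ and a lower bound for $m(D\gamma)$.
\end{prop}

\begin{proof}
Fix a small $\epsilon$ for which \eqref{gain} holds. Let $L\ge1$ bound $\|Dg\|$ on the $(K+1)\epsilon$-neighbourhood of $\Omega$. Take $l$ and $\tau$ from Lemma \ref{hole}. Call a standard disc \emph{large} if its size is in $(\epsilon/2,\epsilon]$. To \emph{trim} a disc of size greater than $\epsilon$ is to subdivide it dyadically into large discs.

We construct collections $\mathcal P_k$ of charts $\Psi$, with images overlapping in null sets, such that $g^k\gamma\Psi$ is standard of size at most $\epsilon$. To get $\mathcal P_0$, apply Proposition \ref{reparam} to $\gamma/\|D\gamma\|_*$ and trim. To pass from $\mathcal P_k$ to $\mathcal P_{k+1}$, perform three operations on the discs $\phi=g^k\gamma\Psi$, composing the charts each time.
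\begin{itemize}
\item[1.] Subdivide each large disc into $2^{lj}$ dyadic pieces. Then discard all discs $\phi$ for which $\bT\phi(I)$ is disjoint from $\cU_\tau$.
\item[2.] Apply $g$, using the tiling in \eqref{gain}.
\item[3.] Trim the discs of size greater than $\epsilon$.
\end{itemize}
Let $I_k$ be the union of the images of the charts in $\mathcal P_k$. It contains almost every point of $Z_k$.

Almost every $u\in I_k$ determines discs of generations $0,\dots,k$, with sizes $\rho_0,\dots,\rho_k$. In the passage from generation $i$ to generation $i+1$, let $\rho_i'$ and $\rho_i''$ be the sizes after operations 1 and 2. Put
\[
Y_i=\log(\rho_i'/\rho_i'')+\sup\Phi\circ\bT(g^i\gamma),
\]
where the supremum is over the piece produced by operation 2 that contains $u$. Let $N_k$ be the number of $i<k$ for which the disc of generation $i$ is large. The function $Y_i$ is constant on each piece of generation $i+1$.

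Proposition \ref{reparam} gives $\int_I(\epsilon/\rho_0)^\beta\le C_\gamma$. By \eqref{distortion}, \eqref{gain} and induction on $k$,
\begin{equation}\label{moment}
\int_{I_k}\exp\Big(\beta\log\frac\epsilon{\rho_0}+\beta\sum_{i<k}Y_i\Big)du\le C_\gamma(eC_1)^k.
\end{equation}
By Lemma \ref{hole} and \eqref{distortion}, operation 1 removes at least the proportion $\omega=2^{-lj}/e$ of the parameters of each large disc. By induction again,
\begin{equation}\label{survive}
\int_{I_k}(1-\omega)^{-N_k}\,du\le1.
\end{equation}

We have $\rho_i'=\rho_i$ unless the disc of generation $i$ is large, in which case $\rho_i'=2^{-l}\rho_i$. We have $\rho_i''=\rho_{i+1}$ unless trimming occurs. In that case the disc of generation $i+1$ is large and $\rho_i''\le KL\epsilon\le2KL\rho_{i+1}$. Put $A=\log(2^{l+1}KL)$. Summing over $i$ and using $\rho_k\le\epsilon$, we get
\[
\sum_{i<k}\Phi(\bT(g^i\gamma)(u))\le\sum_{i<k}\Big(Y_i+\log\frac{\rho_i''}{\rho_i'}\Big)\le\log\frac\epsilon{\rho_0}+\sum_{i<k}Y_i+A(N_k+1).
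\]
So at almost every point of $Z_k$, either $\log(\epsilon/\rho_0)+\sum_{i<k}Y_i\ge\kappa k/2$ or $N_k\ge\kappa k/(2A)-1$. Chebyshev's inequality, with \eqref{moment} and \eqref{survive}, yields
\[
\vol Z_k\le C_\gamma\big(eC_1e^{-\beta\kappa/2}\big)^k+(1-\omega)^{\kappa k/(2A)-1}.\qedhere
\]
\end{proof}

\section{Proof of the main results.}

\begin{proof}[Proof of Theorem \ref{main}]
An unstable $j$-disc is a family that lies in $\Omega$ and has transversal rank $j$ at every parameter. So B implies A.

Assume A, which is (N). We first find $g=f^p$ and $\tau,\eta_0>0$ such that every $\cC^r$ immersion $\sigma\colon I\to X$ satisfies
\begin{equation}\label{decay}
\vol\{u\colon\bT(g^i\sigma)(u)\in\cU_\tau\text{ for }0\le i<k\}\le C_\sigma e^{-\eta_0k}.
\end{equation}
If $j=n$, take any $a>r/(r-1)$ and any $\kappa$ as in Proposition \ref{escape}. Then \eqref{decay} follows from Propositions \ref{onestep}.B and \ref{escape}.

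If $j<n$, choose $r'\in(r_\Omega,r)$ and put $a=r'/(r'-1)>r/(r-1)$. Again take $\kappa$ as in Proposition \ref{escape}. By the definition of $r_\Omega$, there is $p$ such that the continuous function
\[
z\mapsto a\log m(Df^p(z)|E^u_z)-(a-1)\log^+\|Df^p(z)\|
\]
is positive on $\Omega$. These functions are superadditive along orbits. So after replacing $p$ by a multiple we may assume that this function exceeds $\kappa+1$. Then $\Phi_p\ge\kappa$ on $\cU_\tau$ for small $\tau$, and \eqref{decay} follows from Propositions \ref{onestep}.A and \ref{escape}.

Take $\delta$ from Lemma \ref{cones} for this $\tau$, and let $L\ge2$ bound $\|Df\|$ within distance $2\delta$ of $\Omega$. Put $\eta=\min\{1,\eta_0/(p\log L)\}$.

Let $t_0$ belong to the set in B, and choose $i$ with $f^i\gamma(t_0)\in W_\delta$. There are $j$ coordinate directions in $\R^d$ on whose span $D(f^i\gamma)(t_0)$ is injective modulo $E^h$. Let $k_0$ be given by Lemma \ref{cones}.B, and let $Q$ be a small cube with rational vertices around $t_0$. The restrictions of $\sigma=f^{k_0+i}\gamma$ to the $j$-dimensional slices of $Q$ in these directions are immersions with uniform bounds. Put
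\[
Z=\{t\in Q\colon f^i\gamma(t)\in W_\delta\}.
\]
There is $c>0$ such that, if $t\in Q$ is within $cL^{-pk}$ of $Z$, then the first $k_0+pk$ iterates of $f^i\gamma(t)$ are within $2\delta$ of $\Omega$. By Lemma \ref{cones}.B, such a $t$ lies in the set \eqref{decay} for its slice. By Fubini's theorem, the $cL^{-pk}$-neighbourhood of $Z$ in $Q$ has measure at most $Ce^{-\eta_0k}$. Thus $Z$ has upper box dimension at most $d-\eta$. There are only countably many pairs $(i,Q)$, so B follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shy}]
All the conclusions pass to countable unions. So we may assume that $\Theta$ is closed and contained in some $f^{-i}W_\delta$. For a finite-dimensional subspace $Y\subset X$ put
\[
\Theta_Y=\{x\in\Theta\colon Y+E^h_x=X\}.
\]
By Lemma \ref{cones}.B with $j=n$, this set is open in $\Theta$.

For A, let $(e_i)$ have dense span and let $Y_N$ be the span of $e_1,\dots,e_N$. Since $X/E^h_x$ has finite dimension, the sets $\Theta_{Y_N}$ cover $\Theta$. Theorem \ref{main}, applied to the families $y\mapsto x+y$ with $y\in Y_N$, shows that $\Theta_{Y_N}$ is null on every translate of $Y_N$. Now apply (F1).

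For B, let $\gamma$ be a continuous family on the closed cube that is $\cC^r$ in its interior. Such families are dense in each of the spaces considered. The image of $\gamma$ is compact, so there is $Y$ such that all points of $\Theta$ near this image lie in $\Theta_Y$. For small $y\in Y$, the family $(t,y)\mapsto\gamma(t)+y$ therefore has transversal rank $n$ wherever it meets $\Theta$. The boundary of the cube has dimension $d-1\le d-\eta$. So Theorem \ref{main} and (F3) give
\[
\dim_H(\gamma+y)^{-1}(\Theta)\le d-\eta\quad\text{for almost every small }y\in Y.
\]
Hence this bound holds for a dense set of families.

For each $N$, consider the families $\gamma$ such that the compact set $\gamma^{-1}(\Theta)$ is covered by finitely many open balls $B_i$ with $\sum_i(\operatorname{diam}B_i)^{d-\eta+1/N}<1/N$. They form an open set, which is dense by the above. The intersection of these sets over $N$ is the required residual set. The argument on the polydisc is the same. The last assertion follows from (F2).
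\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniform}]
Here $\pi_z=0$, and (N) holds. Fix $\chi>0$. It is enough to show that the set of $t$ with $\gamma(t)\in W^s(\Omega)$ for which the upper limit in \eqref{lyap} exceeds $\chi$ is null. Choose $a>r/(r-1)$ with
\[
\Big(\frac{a-1}a-\frac1r\Big)\log^+\max_\Omega\|Df\|<\frac\chi2.
\]
Choose $p$ so large that $\kappa=p\chi/2$ satisfies the hypothesis of Proposition \ref{escape}. Let $\tau$ be given by that proposition for $\Phi=\Phi_p$.

Let $t$ be in the set under consideration. Then $\limsup_k\frac1k\sum_{i<k}\Phi_1(x_i,T_i)>\chi/2$. The terms of this sum are finite and bounded above, and
\[
\Phi_p(x_i,T_i)\ge\sum_{i\le i'<i+p}\Phi_1(x_{i'},T_{i'}).
\]
Choose $i_0$ with $x_{i_0}\in W_\tau$, and a rational cube containing $t$ on which $f^{i_0}\gamma$ is an immersion. Then $t$ belongs to infinitely many of the sets $Z_k$ associated with this immersion. By Proposition \ref{escape} and the Borel--Cantelli lemma, $t$ lies in one of countably many null sets.
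\end{proof}

\section{Analytic families and the global stable lamination.}

We prove Theorem \ref{analytic}. Write $\gamma_k=f^k\gamma$. Call a parameter $t$ with $\gamma(t)\in W^s(\Omega)$ \textbf{flat} if $\partial_v^q\gamma_k(t)\to0$ as $k\to\infty$, for every $q\ge1$ and every $v\in\mathbb Q^d$. The theorem follows from the two propositions below.

\begin{prop}
There is $\eta>0$, independent of $\gamma$ and $d$, such that the parameters in $\gamma^{-1}(W^s(\Omega))$ that are not flat form a set of dimension at most $d-\eta$.
\end{prop}

\begin{proof}
Since $f$ is analytic and $\Omega$ is compact, there is a neighbourhood $V_0$ of $\Omega$ on which every derivative of $f$ is bounded. For a curve $c$ in $V_0$,
\[
(f\circ c)^{(i)}=Df(c)\,c^{(i)}+R_i(c,c',\dots,c^{(i-1)}).
\]
Here $R_i$ is a polynomial in $c',\dots,c^{(i-1)}$ with no terms of degree less than two, and its coefficients are derivatives of $f$ at $c$.

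Let $Y$ be the $c_0$-sum of the spaces $X^q$, $q\ge1$, with elements $w=(w_{q,i})_{1\le i\le q}$. Give $X\times Y$ the maximum norm. On $V_0\times\{|w|<1\}$ define $\tilde f(x,w)=(f(x),w')$ by
\[
w'_{q,i}=Df(x)w_{q,i}+\varepsilon_q^{-1}R_i(x,\varepsilon_qw_{q,1},\dots,\varepsilon_qw_{q,i-1}).
\]
Choose $\varepsilon_q>0$ so small that the last term and its derivatives up to order $s+1$ are bounded by $2^{-q}$. Then $\tilde f$ is $\cC^r$.

At a point $(z,0)$ of $\tilde\Omega=\Omega\times\{0\}$, the derivative of $\tilde f$ acts by $Df(z)$ on every coordinate. So $\tilde\Omega$ is a hyperbolic set with infinite unstable dimension. It has bunching exponent $r_\Omega$ and contains no unstable $1$-disc of class $\cC^r$. Let $\delta$ and $\eta$ be given by Theorem \ref{main} for $\tilde f$, $\tilde\Omega$ and $j=1$.

Given $v\in\mathbb Q^d$ and $q\ge0$, put $\tilde\gamma_k=(\gamma_k,w)$, where $w_{q,i}=\varepsilon_q^{-1}\partial_v^i\gamma_k$ for $1\le i\le q$ and the other entries of $w$ vanish. Then $\tilde f\circ\tilde\gamma_k=\tilde\gamma_{k+1}$ wherever the left side is defined.

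Suppose that $\gamma(t)\in W^s(\Omega)$ and that $t$ is not flat. Choose $v$, and then the least $q\ge0$, such that $\partial_v^{q+1}\gamma_k(t)\not\to0$. Then $\tilde\gamma_k(t)$ tends to $\tilde\Omega$, while $\partial_v\tilde\gamma_k(t)\not\to0$. For large $k$, the point $\tilde\gamma_k(t)$ lies in the set $W_\delta$ of $\tilde\Omega$. By Lemma \ref{cones}.C, the vector $\partial_v\tilde\gamma_k(t)$ is not horizontal. So $t$ belongs to the set in Theorem \ref{main}.B for one of the countably many families $\tilde\gamma_k$, indexed by $(v,q,k)$.
\end{proof}

\begin{prop}
If $t_0$ is flat, then $\gamma$ maps a neighbourhood of $t_0$ into the stable leaf of $\gamma(t_0)$.
\end{prop}

\begin{proof}
We use Irwin's construction of stable manifolds \cite{Ir}. Take $g$ and $\delta$ from Lemma \ref{cones}. Replacing $\gamma$ by some $\gamma_i$, we may assume that $x_0=\gamma(t_0)\in W_\delta$. Put $x_k=g^kx_0$, and let $\Pi$ be the projection onto $E^h_{x_0}$ along $E^u_{z_0}$. The map
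\[
\mathcal G\colon\xi\mapsto\Big(\Pi\xi_0,\ \big(x_{k+1}+\xi_{k+1}-g(x_k+\xi_k)\big)_{k\ge0}\Big)
\]
is analytic from a neighbourhood of $0$ in $c_0(X)$ to $E^h_{x_0}\times c_0(X)$. Its derivative at $0$ is invertible by Lemma \ref{cones}.C: one solves for the horizontal components forward from $k=0$, and for the unstable ones backward from infinity. Hence
\[
\xi(t)=\mathcal G^{-1}\big(\Pi(\gamma(t)-x_0),0\big)
\]
is analytic near $t_0$, with values in $c_0(X)$.

Put $y(t)=x_0+\xi_0(t)$. Then $g^ky(t)=x_k+\xi_k(t)$. So $y(t)$ lies in the stable leaf of $x_0$, and each derivative of $g^ky$ at $t_0$ of positive order tends to zero as $k\to\infty$. The analytic map $\varphi=y-\gamma$ takes values in $E^u_{z_0}$ and vanishes at $t_0$.

Suppose that $\varphi$ is not identically zero near $t_0$. Let $q$ be its order of vanishing, and choose $v\in\mathbb Q^d$ with $\partial_v^q\varphi(t_0)\ne0$. By flatness,
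\[
Dg^k(x_0)\,\partial_v^q\varphi(t_0)=\partial_v^q(g^ky)(t_0)-\partial_v^q(g^k\gamma)(t_0)\longrightarrow0.
\]
This contradicts the expansion of $E^u_{z_0}$. Hence $\gamma=y$ near $t_0$.
\end{proof}

\section{The smoothness threshold is sharp.}

We prove Theorem \ref{sharp}, first for $j=1$ and $n=2$. Put $L=2^r$ and $c=2r+2$. On $\{(x,y,w)\in\R^3\colon y\ne1/2,\ w>-1\}$ define
\[
f(x,y,w)=\Big(2x-i,\ i+L(1+w)^c(y-i),\ \frac w{1+w}\Big),
\]
where $i=i(y)$ is $0$ for $y<1/2$ and $1$ for $y>1/2$. Let
\[
\Omega=\Big\{\Big(\sum_{k\ge1}\omega_k2^{-k},\ (L-1)\sum_{k\ge1}\omega_kL^{-k},\ 0\Big)\colon\omega\in\{0,1\}^{\mathbb N}\Big\}.
\]
Since $L>2$, this is a Cantor set on which $f$ acts as the shift. The $xy$-plane $E^u$ is invariant, and $Df$ acts on it by $\operatorname{diag}(2,L)$ at the points of $\Omega$. Writing $y_k$ for the second coordinate of $f^kz$, the vector
\[
\Big(0,\ -c\sum_{k\ge0}L^{-k}(y_k-i(y_k)),\ 1\Big)
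\]
depends continuously on $z\in\Omega$, and $Df(z)$ sends it to the corresponding vector at $fz$. Let it span $E^h_z$. Then $\Omega$ is partially hyperbolic, and $r_\Omega=\log L/\log2=r$.

An orbit that starts with $w=1$ has $w=1/(k+1)$ at time $k$. Its first $k$ steps expand the $y$-direction by $1/l_k$, where $l_k=L^{-k}(k+1)^{-c}$. For a non-dyadic $x=\sum\omega_k2^{-k}\in(0,1)$ put
\[
Y(x)=\sum_{k\ge1}\omega_k(l_{k-1}-l_k).
\]
The $k$-th iterate of $(x,Y(x),1)$ is
\[
\Big(\sum_{i\ge1}\omega_{k+i}2^{-i},\ \sum_{i\ge1}\omega_{k+i}\frac{l_{k+i-1}-l_{k+i}}{l_k},\ \frac1{k+1}\Big).
\]
Since $l_{k+i}/l_k\le L^{-i}$ and $l_{k+i}/l_k\to L^{-i}$ as $k\to\infty$, we have $(x,Y(x),1)\in W^s(\Omega)$.

Let $D_k$ be the set of odd multiples of $2^{-k}$ in $(0,1)$. The function $Y$ increases from $0$ to $1$ and jumps by $J_k=l_{k-1}-2l_k$ at each point of $D_k$. Since $\sum_k2^{k-1}J_k=1$, it is the sum of its jumps. Take a $C^\infty$ function $S$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\varepsilon_k=2^{-k-1}k^{-2}$ and
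\[
\varphi=\sum_{k\geq1}\varphi_k,\qquad\varphi_k(x)=J_k\sum_{\xi\in D_k}S\Big(\frac{x-\xi}{\varepsilon_k}\Big).
\]
For fixed $k$, the intervals $[\xi-\varepsilon_k,\xi+\varepsilon_k]$ are disjoint. Hence
\[
\|\varphi_k'\|_*\le CJ_k\varepsilon_k^{-r}\le Ck^{2r-c}=Ck^{-2},
\]
and $\varphi$ is $\cC^r$. Outside these intervals $\varphi=Y$, and their total length is $\frac12\sum k^{-2}<1$. So the family $\gamma(x)=(x,\varphi(x),1)$ lies in $W^s(\Omega)$ on a set of positive measure. The iterates of $\gamma'(x)$ are nonzero vectors in the $xy$-plane, so the transversal rank there is one.

For general $j<n$, take the product of this map with $j-1$ copies of $\zeta\mapsto\zeta^2/|\zeta|^2$ on $\mathbb C\setminus\{0\}$ and $n-j-1$ copies of $v\mapsto2v$ on $\R$. The set $\Omega\times(S^1)^{j-1}\times\{0\}$ is partially hyperbolic, with unstable dimension $n$ and bunching exponent $r$. Its connected components have dimension $j-1$, so it contains no $j$-disc. The product of $\gamma$ with a parametrization of $(S^1)^{j-1}\times\{0\}$ is the required family. \qed

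\end{document}
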